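\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[width=16cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
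\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Connections on modules over singularities\\ and the Eriksen--Gustavsen conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eriksen and Gustavsen conjectured that the canonical module of an isolated Cohen--Macaulay singularity admits a connection only if the singularity is a Gorenstein curve, or is $\QQ$-Gorenstein of dimension at least two. We prove the conjecture in every dimension $d\geq 3$ and disprove it for $d=1,2$. The positive result follows from a criterion for divisors: on a normal variety which satisfies $S_3$ and has rational singularities in codimension two, a divisorial sheaf locally admits a connection exactly when it is $\QQ$-Cartier. In low dimensions we use the Euler vector field to determine when the canonical module of a quasi-homogeneous curve admits a connection, and which reflexive modules on a quasi-homogeneous surface do. We also show that a Gorenstein surface singularity with rational homology sphere link is quasi-homogeneous if and only if every reflexive module with a connection has an integrable one.
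\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the existence of connections on modules over singular local rings. A connection on a module $M$ over a $k$-algebra $A$ is an $A$-linear map $\nabla:\Der_k(A)\to\End_k(M)$ satisfying
\[
\nabla_\theta(am)=a\nabla_\theta(m)+\theta(a)m .
\]
It is \emph{integrable} if it preserves brackets. Over a regular local ring of characteristic zero, the only finitely generated modules with a connection are the free ones. Singular rings have more. The basic example is a quotient singularity $A=S^G$, where each module of covariants $(S\otimes V)^G$ inherits an integrable connection from $S\otimes V$. For surface singularities, the existence of connections has been studied in \cite{Kahn,Behnke,GI,EG2,DR,NR}.

Eriksen and Gustavsen \cite{EG} took up the problem in all dimensions, for complete Cohen--Macaulay rings with an isolated singularity. They proved that over a simple singularity of dimension at least three, a maximal Cohen--Macaulay module with a connection is free. They also singled out the canonical module $\omega_A$. Derivations act on it by the Lie derivative, but this action is not $A$-linear in the derivation. They asked when it can be corrected, and proposed the following answer.

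\begin{conjecture}[\cite{EG}]
Let $A$ be a complete Cohen--Macaulay isolated singularity of dimension $d\geq1$. Then $\omega_A$ admits a connection if and only if $A$ is a Gorenstein curve, or $d\geq 2$ and $A$ is $\QQ$-Gorenstein.
\end{conjecture}

They showed that the condition is sufficient, and that it is necessary for monomial curves and for a number of singularities of finite Cohen--Macaulay type. We know of no general result on necessity in higher dimensions. The following theorem decides the conjecture in each dimension. Recall that a graded Cohen--Macaulay ring is \emph{level} if its canonical module is generated in a single degree.

\begin{theorem}\label{thm:intro}
Let $A$ be a complete Cohen--Macaulay isolated singularity of dimension $d$.
\begin{enumerate}
\item If $d\geq 3$, then $\omega_A$ admits a connection if and only if $A$ is $\QQ$-Gorenstein.
\item If $d=2$, then $\omega_A$ may admit an integrable connection without $A$ being $\QQ$-Gorenstein. This happens for cones over complex curves of any genus $g\geq2$.
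\item If $d=1$ and $A$ is quasi-homogeneous, then $\omega_A$ admits a connection if and only if $A$ is level. In particular, it admits one for the three coordinate axes in $3$-space, which are not Gorenstein.
\end{enumerate}
Hence the conjecture is true for $d\geq3$ and false for $d=1,2$.
\end{theorem}

The counterexamples are elementary, and the main assertion is the first one. It requires neither integrability of the connection nor any restriction on the type of the singularity. In Section \ref{sec:div} we deduce it from Theorem \ref{thm:div}, which applies to every Weil divisor and allows non-isolated singularities. The point of the proof is that Steenbrink's vanishing theorem forces a logarithmic connection on a resolution, whose residues then control the degrees on exceptional curves. The same vanishing theorem underlies the extension results for differential forms in \cite{SvS}, and a related residue argument for the canonical bundle appears in \cite{Druel}. In Section \ref{sec:ci} we give a short proof that the freeness theorem of \cite{EG} holds for all complete intersections which are smooth in codimension two.

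In Section \ref{sec:qh} we turn to quasi-homogeneous curves and surfaces, where a connection is governed by its component along the Euler vector field. For curves this gives Theorem \ref{thm:curve}. For surfaces, Theorem \ref{thm:surface} shows that a reflexive module has a connection if and only if it is gradable, and that it then has an integrable one. Finally, Section \ref{sec:nonflat} shows that quasi-homogeneity is essential here. By Theorem \ref{thm:gor}, every Gorenstein surface singularity with rational homology sphere link which is not quasi-homogeneous carries rank one modules that have a connection but no integrable connection.

\medskip
\noindent\textbf{Conventions.}
The field $k$ is algebraically closed of characteristic zero, complete local $k$-algebras have residue field $k$, and modules are finitely generated. For a complete or analytic local ring, $\Omega_A$ is the universally finite module of differentials. A normal local ring is $\QQ$-Gorenstein if some positive reflexive power of its canonical module is free. A singularity is quasi-homogeneous if it is the germ, or the completion, of a positively graded affine algebra at its vertex. We write $\Lie_\theta$ for the Lie derivative.

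\section{Connections on reflexive modules}\label{sec:basic}

We begin by recalling how connections on a module are related to connections on the smooth locus.

Let $X$ be a normal affine variety, a normal analytic germ, or the spectrum of a complete normal local $k$-algebra. Let $M$ be a reflexive module on $X$. A connection on $M$ can be viewed as a map
\[
M\longrightarrow \Hom(\Der,M)
\]
satisfying the Leibniz rule. If one exists, then $M$ is locally free on $X_\reg$ \cite[\S2]{EG}. Both modules above are reflexive, so their sections extend across subsets of codimension two. Therefore connections on $M$ are the same as connections, in the usual sense, on the vector bundle $M|_{X_\reg}$, and integrable connections correspond to flat ones. By \cite{Atiyah}, a connection exists precisely when the Atiyah class
\[
\operatorname{at}(M)\in H^1(X_\reg,\mathcal{E}nd(M)\otimes\Omega^1)
\]
vanishes. In the algebraic setting, flat base change shows that this condition is unaffected by extending the ground field, and by passing from a local ring to its completion.

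Suppose that $M=\cO_X(D)$ for a Weil divisor $D$, and that $mD=\dv(f)$ with $m>0$. Let $s$ be the rational section of $M$ given by the constant function $1$. Then
\begin{equation}\label{eq:nablaf}
\nabla^f s=\frac1m\frac{df}{f}\otimes s
\end{equation}
defines an integrable connection on $M$. Indeed, if $g$ is a local equation of $D$ on $X_\reg$, then the connection form in the frame $s/g$ is $\frac1m\, d\log(f/g^m)$, and $f/g^m$ is a unit.

\section{Divisorial modules}\label{sec:div}

This section proves that, under mild hypotheses, the construction \eqref{eq:nablaf} accounts for all rank one modules with a connection. We say that a normal variety has \emph{rational singularities in codimension two} if its non-rational locus has codimension at least three.

\begin{theorem}\label{thm:div}
Let $X$ be a normal complex variety which satisfies Serre's condition $S_3$ and has rational singularities in codimension two. Let $D$ be a Weil divisor and let $x\in X$ be a closed point. The following are equivalent.
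\begin{enumerate}
\item The stalk $\cO_X(D)_x$ admits a connection.
\item The stalk $\cO_X(D)_x$ admits an integrable connection.
\item The divisor $D$ is $\QQ$-Cartier at $x$.
\end{enumerate}
\end{theorem}

The hypotheses hold for all rational singularities, and for all Cohen--Macaulay varieties which are smooth in codimension two.

\subsubsection*{Set-up}
We take $X$ to be affine of dimension $d$. Let $\pi:Y\to X$ be a projective resolution which is an isomorphism over $X_\reg$, and such that the reduced preimage $E=\sum E_i$ of the singular locus is a simple normal crossing divisor. We use four known results.
\begin{itemize}
\item[(a)] $R^q\pi_*\bigl(\Omega^p_Y(\log E)(-E)\bigr)=0$ for $p+q>d$ \cite[Theorem 2]{Steenbrink}. For $p=d$ this is the Grauert--Riemenschneider theorem.
\item[(b)] On a variety with rational singularities, a differential form on the smooth locus extends to a regular form on any resolution \cite{KS}.
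\item[(c)] A two-dimensional normal local ring with a rational singularity has finite divisor class group \cite[Proposition 17.1]{Lipman}.
\item[(d)] A numerically trivial line bundle on a projective scheme has a positive power which is algebraically equivalent to zero \cite[Th\'eor\`eme 4.6]{Kleiman}.
\end{itemize}

\subsection{Vanishing in codimension three}

\begin{lemma}\label{lem:inj}
Let $Z\subset X$ be closed of codimension at least three, and let $Y^\circ=Y\setminus\pi^{-1}(Z)$. If $\cF$ is $\cO_Y$ or $\Omega^1_Y(\log E)$, then the restriction map $H^1(Y,\cF)\to H^1(Y^\circ,\cF)$ is injective.
\end{lemma}

\begin{proof}
Put $K=R\pi_*(\cF^\vee\otimes\omega_Y)$. The sheaf $\cF^\vee\otimes\omega_Y$ is either $\omega_Y$ or $\Omega_Y^{d-1}(\log E)(-E)$. By (a), the cohomology sheaves of $K$ vanish in degrees greater than one.

Let $I^\bullet$ be the residual complex representing $\omega_X^\bullet[-d]$. Its term of degree $p$ is the direct sum of the injective hulls of the residue fields at the points of codimension $p$. Grothendieck duality gives $R\pi_*\cF\cong R\mathcal{H}om(K,I^\bullet)$, and hence
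\[
H^1_{\pi^{-1}(Z)}(Y,\cF)\cong\Hom_{D(X)}\bigl(K,(\Gamma_ZI^\bullet)[1]\bigr).
\]
The complex $\Gamma_ZI^\bullet$ is concentrated in degrees at least three, so its shift is concentrated in degrees at least two. The right hand side is therefore zero. The kernel of the restriction map is a quotient of the left hand side.
\end{proof}

\begin{corollary}\label{cor:R1}
Under the hypotheses of Theorem \ref{thm:div}, we have $R^1\pi_*\cO_Y=0$.
\end{corollary}

\begin{proof}
Let $Z$ be the non-rational locus. By Lemma \ref{lem:inj}, the group $H^1(Y,\cO_Y)$ embeds in
\[
H^1(Y^\circ,\cO_Y)=H^1(X\setminus Z,\cO_X)=H^2_Z(X,\cO_X).
\]
The last group vanishes, since $X$ satisfies $S_3$ and $Z$ has codimension at least three.
\end{proof}

\begin{lemma}\label{lem:log}
Assume that $X$ has rational singularities in codimension two, and that $\cO_X(D)$ admits a connection. Let $\widetilde D$ be the strict transform of $D$. Then $L=\cO_Y(\widetilde D)$ admits a connection with logarithmic poles along $E$.
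\end{lemma}

\begin{proof}
By (c), the open set where $D$ is $\QQ$-Cartier contains all points of codimension at most two. So we may choose a closed set $Z$ of codimension at least three, outside of which $X$ has rational singularities and $D$ is $\QQ$-Cartier.

Let $\nabla$ be the given connection, viewed on $L|_{Y\setminus E}$. Cover $X\setminus Z$ by open sets $W$ on which $mD=\dv(f)$ for some $m>0$ and some $f$. If $g$ is a local equation of $\widetilde D$ on $\pi^{-1}(W)$, then $f/g^m$ has zeros and poles only along $E$. Thus the connection $\nabla^f$ of \eqref{eq:nablaf} is logarithmic on $L|_{\pi^{-1}(W)}$. The difference $\nabla-\nabla^f$ is a $1$-form on $W_\reg$, and by (b) it is regular on $\pi^{-1}(W)$. It follows that $\nabla$ is logarithmic on $Y^\circ=Y\setminus\pi^{-1}(Z)$.

The obstruction to a logarithmic connection on $L$ is the image of $\operatorname{at}(L)$ in $H^1(Y,\Omega^1_Y(\log E))$. We have shown that it restricts to zero on $Y^\circ$, so it vanishes by Lemma \ref{lem:inj}.
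\end{proof}

\subsection{Residues}

The connection in Lemma \ref{lem:log} need not be flat and the $E_i$ need not be compact, so the residues are functions and not necessarily constants. We use the following form of the residue theorem.

\begin{lemma}\label{lem:res}
Let $E=\sum E_i$ be a simple normal crossing divisor on a complex manifold $Y$. Let $L$ be a line bundle with a logarithmic connection, with residues $a_i\in H^0(E_i,\cO_{E_i})$. Let $\nu:C\to Y$ be a holomorphic map from a compact connected Riemann surface, and suppose that $a_i$ takes the constant value $c_i$ on $\nu(C)\cap E_i$. Then
\[
\deg\nu^*L+\sum_ic_i\deg\nu^*\cO_Y(E_i)=0 .
\]
\end{lemma}

\begin{proof}
Let $J$ be the set of $i$ for which $\nu(C)\subset E_i$. Locally choose a frame $e$ of $L$, equations $z_i$ of the $E_i$, and extensions of the $a_i$ to $Y$. The connection form is $\beta+\sum_i a_i\,dz_i/z_i$ with $\beta$ holomorphic. On the corresponding open subset of $C$, put
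\[
\gamma=\nu^*\beta+\sum_{i\notin J}\nu^*\Bigl(a_i\frac{dz_i}{z_i}\Bigr).
\]
This form has at most simple poles, and its residue at a point $p$ is $\sum_{i\notin J}c_i\operatorname{ord}_p(\nu^*z_i)$.

Make other choices $e'=ge$, $z_i'=u_iz_i$ and $a_i'=a_i+h_iz_i$. For $i\in J$ the form
\[
a_i'\frac{dz_i'}{z_i'}-a_i\frac{dz_i}{z_i}=a_i'\,d\log u_i+h_i\,dz_i
\]
is holomorphic, and it pulls back to $c_i\,\nu^*d\log u_i$. Hence
\[
\gamma'-\gamma=\nu^*d\log g-\sum_{i\in J}c_i\,\nu^*d\log u_i .
\]
Choose nonzero meromorphic sections of $\nu^*L$ and of $\nu^*\cO_Y(E_i)$ for $i\in J$. Let $\sigma$ and $\sigma_i$ be their coefficients in the frames $e$ and $1/z_i$. Then $\sigma'=\sigma/\nu^*g$ and $\sigma_i'=\sigma_i\,\nu^*u_i$. So the forms
\[
\gamma+d\log\sigma+\sum_{i\in J}c_i\,d\log\sigma_i
\]
glue to a meromorphic $1$-form on $C$. The sum of its residues is the left hand side of the stated identity.
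\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
The implication $(3)\Rightarrow(2)$ is \eqref{eq:nablaf}, and $(2)\Rightarrow(1)$ is trivial. Assume (1), and shrink $X$ so that the connection is defined on all of it. By Lemma \ref{lem:log}, the bundle $L=\cO_Y(\widetilde D)$ has a logarithmic connection.

We now work in the analytic topology. Let $F=\pi^{-1}(x)$. Applying the Stein factorization to each map $E_i\to X$, we find a neighbourhood $W$ of $x$ such that every connected component of $E_i\cap\pi^{-1}(W)$ meets $F$ in a nonempty connected set. Denote these finitely many components by $G_j$. The residue along $G_j$ is holomorphic, so it takes a constant value $c_j$ on the compact connected set $G_j\cap F$. Lemma \ref{lem:res} gives
\begin{equation}\label{eq:linear}
L\cdot C+\sum_jc_j\,G_j\cdot C=0\qquad\text{for every irreducible curve }C\subset F .
\end{equation}
This is a system of linear equations with integer coefficients in finitely many unknowns. Since it has a complex solution, it has a rational one. Clearing denominators, we obtain a line bundle
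\[
N=L^{\otimes m}\otimes\cO\Bigl(\sum_jn_jG_j\Bigr),\qquad m>0,\quad n_j\in\ZZ,
\]
which is numerically trivial on $F$. By (d), after replacing $N$ by a power we have $c_1(N|_F)=0$ in $H^2(F,\ZZ)$.

The exponential sequence gives an exact sequence of stalks
\[
(R^1\pi_*\cO_Y)_x\longrightarrow(R^1\pi_*\cO_Y^*)_x\longrightarrow H^2(F,\ZZ),
\]
whose first term is zero by Corollary \ref{cor:R1} and GAGA. Hence $N$ is trivial over a neighbourhood of $x$. Away from $E$ it agrees with $\cO_X(mD)$. By reflexivity, $\cO_X(mD)$ is free over the analytic local ring at $x$, and by faithful flatness $mD$ is Cartier at $x$.
\end{proof}

\subsection{The canonical module}

\begin{corollary}\label{cor:EG}
Let $A$ be a complete Cohen--Macaulay local $k$-algebra of dimension $d\geq3$ with an isolated singularity. Then $\omega_A$ admits a connection if and only if $A$ is $\QQ$-Gorenstein.
\end{corollary}

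\begin{proof}
The ring $A$ is normal by Serre's criterion. By Artin's algebraization theorem for isolated singularities \cite[Theorem 3.8]{Artin}, it is the completed local ring of a $k$-variety $X$ at a point $x$. After shrinking, $X$ is Cohen--Macaulay and smooth away from $x$, and $\omega_A$ is the completion of $\cO_X(K_X)_x$.

The existence of a connection is unaffected by completion and by extension of the ground field, as noted in Section \ref{sec:basic}. The same is true of the freeness of a reflexive power. The pair $(X,x)$ is defined over a countable algebraically closed subfield of $k$, which embeds in $\CC$. So we may assume that $k=\CC$, and Theorem \ref{thm:div} applies to $D=K_X$.
\end{proof}

\begin{example}[Cones]\label{ex:cone}
Let $S$ be a smooth complex projective variety with $K_S$ ample and $\Pic^0(S)\neq0$. Choose $P\in\Pic^0(S)$ of infinite order, put $L=K_S\otimes P$, and let
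\[
X=\Spec\bigoplus_{j\geq0}H^0(S,L^{\otimes j}).
\]
This is a normal variety with an isolated singularity. The complement of the vertex is a $\CC^*$-bundle $p:U\to S$ on which $p^*L$ is trivial. Therefore
\[
\omega_U\cong p^*K_S\cong p^*P^{-1}.
\]
Since $P$ has a flat connection, $\omega_X$ has an integrable connection.

On the other hand, a graded module is free at the vertex only if it is free, and the kernel of $\Pic(S)\to\Pic(U)$ is generated by $L$. So if $mK_X$ is Cartier at the vertex, then $K_S^{\otimes m}\cong L^{\otimes j}$ for some $j$. Comparing numerical classes gives $j=m$, and then $P^{\otimes m}$ is trivial. Hence $m=0$, and $X$ is not $\QQ$-Gorenstein.

If $S$ is a curve of genus at least two, then $X$ is a normal surface, and so it is Cohen--Macaulay. Its completion at the vertex proves part (2) of Theorem \ref{thm:intro}.
\end{example}

\begin{remark}
Neither hypothesis of Theorem \ref{thm:div} can be dropped. When $\dim S\geq2$, the cone in Example \ref{ex:cone} is smooth in codimension two, and only $S_3$ fails. When $\dim S=1$, its product with an affine space is Cohen--Macaulay, and only rationality in codimension two fails.
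\end{remark}

\section{Complete intersections}\label{sec:ci}

Over a complete intersection the canonical module is free, but one can treat modules of any rank. The next result contains \cite[Theorem 1]{EG}, which is the case of simple hypersurface singularities.

\begin{theorem}\label{thm:ci}
Let $A$ be a complete local $k$-algebra which is a complete intersection and is regular in codimension two. Let $M$ be a reflexive module such that $\depth M_\fp\geq3$ at every singular prime $\fp$, for example a maximal Cohen--Macaulay module. If $M$ admits a connection, then it is free.
\end{theorem}

\begin{proof}
Write $A=k[[x_1,\dots,x_N]]/(f_1,\dots,f_c)$ with $f_1,\dots,f_c$ a regular sequence. Tensoring the Jacobian presentation of $\Omega_A$ with $M$ gives an exact sequence
\[
0\longrightarrow M^{\oplus c}\longrightarrow M^{\oplus N}\longrightarrow M\otimes\Omega_A\longrightarrow0 .
\]
The first map is injective because it is generically injective and $M$ is torsion-free. It follows that $M\otimes\Omega_A$ has depth at least two at every singular prime. It is therefore equal to its module of sections over the regular locus, and the connection defines a map $\nabla:M\to M\otimes\Omega_A$.

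A connection of this kind can be pulled back along any local homomorphism $\gamma:A\to k[[t]]$. Choose $\gamma$ by normalizing a curve which is not contained in the singular locus. The module $M\otimes_Ak[[t]]$ has a connection, so it is free. Its rank at the generic point is the rank of $M$, because $M$ is locally free on the regular locus. Its rank at the closed point is the minimal number of generators of $M$. These two numbers agree, and so $M$ is free.
\end{proof}

\section{Quasi-homogeneous curves and surfaces}\label{sec:qh}

In this section the singularity is quasi-homogeneous, and $\xi$ denotes its Euler vector field, which multiplies a homogeneous function by its degree.

\subsection{Curves}

Let $(A,\fm)$ be the completion of a reduced, positively graded $k$-algebra of dimension one. Its total ring of fractions is $K=\prod_ik((t_i))$. The canonical module is
\[
\omega_A=\Bigl\{\eta\in\prod_ik((t_i))\,dt_i\ \Big|\ \sum_i\Res_{t_i=0}(f\eta)=0\ \text{ for all }f\in A\Bigr\}.
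\]
We have $\End(\omega_A)=A$, and the residue pairing identifies $K/A$ with the Matlis dual of $\omega_A$. Integration by parts shows that $\Lie_\theta$ preserves $\omega_A$ for every $\theta\in\Der_k(A)$.

\begin{theorem}\label{thm:curve}
The module $\omega_A$ admits a connection if and only if $A$ is level. Every connection on $\omega_A$ is integrable.
\end{theorem}

\begin{proof}
The derivation $\xi$ is nonzero on every branch, so each derivation of $A$ has the form $g\xi$ with $g\in K$. Since $\xi(A)=\fm$, we obtain
\[
\Der_k(A)=(A:\fm)\,\xi,\qquad A:\fm=\{g\in K\mid g\fm\subset A\}.
\]
Let $\nabla$ be a connection on $\omega_A$. The difference $\nabla_\xi-\Lie_\xi$ is $A$-linear, so it is multiplication by some $\phi\in A$. Since $\nabla$ is $A$-linear and $\omega_A$ is torsion-free, we must have
\begin{equation}\label{eq:curve}
\nabla_{g\xi}=g(\Lie_\xi+\phi)=\Lie_{g\xi}+\bigl(g\phi-\xi(g)\bigr)\qquad\text{for }g\in A:\fm .
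\end{equation}
Conversely, given $\phi\in A$, formula \eqref{eq:curve} defines a connection as soon as these operators preserve $\omega_A$. This happens if and only if $g\phi-\xi(g)\in A$ for all $g\in A:\fm$.

Because $g\fm\subset A$, the last condition says that $\xi$ acts on $(A:\fm)/A$ as the scalar $\phi(0)$. The space $(A:\fm)/A$ is the socle of $K/A$, and it is the graded dual of $\omega_A/\fm\omega_A$. So a suitable $\phi$ exists exactly when $\omega_A$ is generated in one degree.

Finally, the curvature of a connection is an alternating bilinear form on a module of rank one, with values in a torsion-free module. It is therefore zero.
\end{proof}

For a monomial curve, each graded piece of $K$ has dimension at most one, so a level ring is Gorenstein. This recovers the result of \cite{EG} on monomial curves. For curves with several branches the two conditions differ.

\begin{example}[Coordinate axes]\label{ex:axes}
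Let $A=k[[t_1,\dots,t_n]]/(t_it_j\mid i<j)$ with $n\geq3$. The module $\omega_A$ consists of the forms $(u_i\,dt_i/t_i)_i$ with $u_i\in k[[t_i]]$ and $\sum_iu_i(0)=0$. It has $n-1$ minimal generators, all of degree zero. So $A$ is level and not Gorenstein.

The connection can be written down directly. Every derivation has the form $\theta=(g_it_i\partial_{t_i})_i$ with $g_i\in k[[t_i]]$, and
\[
\nabla_\theta\Bigl(u_i\frac{dt_i}{t_i}\Bigr)_i=\Bigl(\theta(u_i)\frac{dt_i}{t_i}\Bigr)_i
\]
lies in $\omega_A$ because it has no poles. This completes the proof of Theorem \ref{thm:intro}.
\end{example}

\begin{example}[$D_n^s$]
Let $A=k[[x,y,z]]/(x^2-y^n,xz,yz)$ with $n\geq2$, and give $x,y,z$ the degrees $n,2,1$. The idempotent of the $z$-axis and the function equal to $x/y$ on the plane curve and to $0$ on the $z$-axis both lie in $A:\fm$ and not in $A$. Their degrees are $0$ and $n-2$. Hence $\omega_A$ has no connection for $n\geq3$, as expected in \cite{EG}. The arXiv version of that paper reports a computer calculation with the same answer for all $n\leq100$. The case $n=2$ has to be excluded from that statement, since $A$ is then isomorphic to the three coordinate axes.
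\end{example}

\subsection{Surfaces}

We now work with complex analytic germs. A module over a quasi-homogeneous germ is \emph{gradable} if it is the germ of a graded module.

\begin{theorem}\label{thm:surface}
Let $M$ be a reflexive module on a quasi-homogeneous normal surface singularity $(X,x)$. The following are equivalent.
\begin{enumerate}
\item $M$ admits a connection.
\item $M$ is gradable.
\item $M$ admits an integrable connection.
\end{enumerate}
In particular, the canonical module always admits an integrable connection.
\end{theorem}

The ingredients are known, and so are special cases; see \cite{Kahn,GI,EG2}, and \cite{HM} for the relation between the Euler derivation and gradability. For $(1)\Rightarrow(2)$ we remove the monodromy along the Euler orbits by subtracting its logarithm. This is the classical device for Fuchsian systems, which is developed for connections along Euler flows in \cite[\S4.2]{Bischoff}. The implication $(2)\Rightarrow(3)$ is a form of Weil's theorem.

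\begin{proof}
We may assume that the $\CC^*$-action is effective. The quotient of the punctured cone by $\CC^*$ is an orbifold curve. If it is $\mathbb P^1$ with at most two orbifold points, then $X$ is a cyclic quotient singularity. In that case every reflexive module is a module of covariants, and all three conditions hold.

Otherwise the orbifold has a finite Galois cover by a smooth projective curve $C$, with group $G$. There is then a $G$-equivariant ample line bundle $L$ on $C$, such that the punctured cone is the free quotient by $G$ of the complement of the zero section in $L^{-1}$; see \cite{Pinkham}. Let $p:U'\to C$ be a small $G$-invariant bundle of punctured discs in $L^{-1}$. Then $U'/G$ is a punctured neighbourhood of $x$. Let $V$ be the $G$-equivariant vector bundle on $U'$ obtained from $M$. The module $M$ is gradable if and only if $V\cong p^*\cE$ equivariantly, for a $G$-equivariant vector bundle $\cE$ on $C$. The corresponding graded module is $\bigoplus_jH^0(C,\cE\otimes L^{\otimes j})^G$.

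\smallskip
$(1)\Rightarrow(2)$. Let $\nabla$ be the induced invariant connection on $V$. Parallel transport around the circles $\theta\mapsto e^{i\theta}u$ defines a $G$-invariant holomorphic automorphism $\Theta$ of $V$. On each fibre of $p$ it is the monodromy of the restricted connection, so it commutes with $\nabla_\xi$. Its characteristic polynomial is thus constant along the fibres, and hence constant, since $C$ is compact.

Consequently there is a single polynomial $Q$ such that $B=Q(\Theta)$ satisfies $\exp(2\pi iB)=\Theta$ at every point. The endomorphism $B$ is $G$-invariant and commutes with $\nabla_\xi$. So the operator $\nabla_\xi+B$ has monodromy $\exp(-2\pi iB)\Theta=1$ along the fibres. Its solutions form a $G$-equivariant vector bundle $\cE$ on $C$ with $p^*\cE\cong V$.

\smallskip
$(2)\Rightarrow(3)$. We may assume that $V=p^*\cE$, where $\cE$ is indecomposable as an equivariant bundle. Cover $C$ by open sets $C_i$ over which $L^{-1}$ has fibre coordinates $t_i$. For $\lambda\in\CC$, consider the connections on $V$ which over each $C_i$ have the form
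\begin{equation}\label{eq:weil}
p^*D_i+\lambda\frac{dt_i}{t_i}\,\mathrm{id},
\end{equation}
where $D_i$ is a connection on $\cE|_{C_i}$. They are flat, because $C$ is a curve. With a suitable sign convention, the obstruction to their existence is the invariant class
\[
\operatorname{at}(\cE)-\lambda\operatorname{at}(L)\,\mathrm{id}\ \in\ H^1(C,\mathcal{E}nd(\cE)\otimes K_C)^G .
\]
By Serre duality, this space is dual to $\End(\cE)^G$, which is spanned by the identity and by nilpotent endomorphisms. A nilpotent endomorphism pairs to zero with $\operatorname{at}(\cE)$ by \cite[Proposition 18]{Atiyah}, and it pairs to zero with the second term because its trace vanishes. The pairing with the identity is zero for $\lambda=\deg\cE/(\operatorname{rk}\cE\cdot\deg L)$.

For this value of $\lambda$, the connections \eqref{eq:weil} form a nonempty affine space on which $G$ acts. Averaging gives an invariant one, which descends to an integrable connection on $M$.

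\smallskip
The implication $(3)\Rightarrow(1)$ is trivial.
\end{proof}

\section{Connections which cannot be made integrable}\label{sec:nonflat}

Rank one modules on surface singularities which have no integrable connection were constructed in \cite{DR}. Here we construct such modules which do have a connection. We use the theorem of Scheja and Wiebe \cite{SW} that a normal surface singularity is quasi-homogeneous if it has a derivation which preserves $\fm$ and acts non-nilpotently on $\fm/\fm^2$. The idea of detecting such a derivation by its action on a generator of the canonical module is taken from Wahl \cite{Wahl}.

\subsubsection*{Set-up}
Let $(X,x)$ be a normal Gorenstein surface singularity which is not smooth, with analytic local ring $(A,\fm)$. Every derivation of $A$ preserves $\fm$. Fix a generator $\omega_0$ of $\omega_A$, and define the divergence of a derivation $\theta$ by $\Lie_\theta\omega_0=\dv(\theta)\,\omega_0$.

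\begin{lemma}\label{lem:dv}
If $(X,x)$ is not quasi-homogeneous, then $\dv(\theta)\in\fm$ for every derivation $\theta$.
\end{lemma}

\begin{proof}
By \cite{SW}, $\theta$ is nilpotent on $\fm/\fm^2$, and hence on $A/\fm^j$ for every $j$. The space $\Omega_A^2/\fm^j\Omega_A^2$ is an equivariant quotient of $(A/\fm^{j+1})^{\otimes3}$, by the map $f\otimes g\otimes h\mapsto f\,dg\wedge dh$. So $\Lie_\theta$ is nilpotent on it.

Let $c$ be the value of $\dv(\theta)$ at $x$. The formula $\Lie_\theta(g\omega_0)=(\theta(g)+g\dv\theta)\,\omega_0$ shows that $\Lie_\theta-c$ is nilpotent on $\omega_A/\fm^j\omega_A$. The natural map $\Omega_A^2\to\omega_A$ commutes with $\Lie_\theta$, and it is nonzero modulo $\fm^j$ for large $j$. Therefore $c=0$.
\end{proof}

\begin{theorem}\label{thm:gor}
Let $(X,x)$ be a normal Gorenstein surface singularity whose link is a rational homology sphere. The following are equivalent.
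\begin{enumerate}
\item $(X,x)$ is quasi-homogeneous.
\item Every reflexive module with a connection has an integrable connection.
\item Every reflexive module of rank one with a connection has an integrable connection.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{thm:surface} gives $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial. Suppose that $(X,x)$ is not quasi-homogeneous. Choose a Stein representative which is topologically a cone over the link. Let $U=X\setminus\{x\}$ and let $\pi:Y\to X$ be a resolution.

Rational Gorenstein surface singularities are quasi-homogeneous, so $H^1(Y,\cO_Y)\neq0$. By the Grauert--Riemenschneider theorem and duality, this module embeds in the local cohomology module $H^2_\fm(A)$, and also in the analytic group $H^1(U,\cO_U)$. The embeddings are compatible with the natural map $H^2_\fm(A)\to H^1(U,\cO_U)$. Since $A$ is Gorenstein, the socle of $H^2_\fm(A)$ is one-dimensional and lies in every nonzero submodule. Let $\kappa\in H^1(Y,\cO_Y)$ span it.

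Write $\Omega^{[1]}$ for the reflexive hull of $\Omega_A$. We claim that $d\kappa=0$ in $H^2_\fm(\Omega^{[1]})$. The wedge product identifies $\Hom(\Omega^{[1]},\omega_A)$ with $\Omega^{[1]}$. By local duality, it is enough to show that
\[
\Res(d\kappa\wedge\eta)=0\qquad\text{for all }\eta\in\Omega^{[1]},
\]
where $\Res:H^2_\fm(\omega_A)\to\CC$ is the residue map. This map is given by integration over the link, so it vanishes on $d(\kappa\eta)$. Write $\eta=\iota_\theta\omega_0$ for a derivation $\theta$. Then
\[
\Res(d\kappa\wedge\eta)=-\Res(\kappa\,d\eta)=-\Res\bigl(\dv(\theta)\,\kappa\,\omega_0\bigr).
\]
By Lemma \ref{lem:dv} we have $\dv(\theta)\in\fm$, and $\fm\kappa=0$. This proves the claim.

Let $L=\exp(\kappa)\in\Pic(Y)$ and $M=(\pi_*L)^{\vee\vee}$. The Atiyah class of $M|_U=L|_U$ is, up to sign, the image of $d\kappa$ in $H^1(U,\Omega^1_U)$. It vanishes, so $M$ has a connection.

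The group $H_1(U,\ZZ)$ is finite. Hence $H^1(U,\ZZ)=0$, and $\exp:H^1(U,\cO_U)\to\Pic(U)$ is injective. It follows that $L|_U$ has infinite order. On the other hand, a flat line bundle on $U$ is given by a character of $H_1(U,\ZZ)$, and so it has finite order. The same argument applies to arbitrarily small representatives. Therefore the germ $M$ has no integrable connection, and (3) fails.
\end{proof}

\begin{example}[$E_{12}$]
Consider the singularities $x^2+y^3+z^7+a\,yz^5=0$. They have geometric genus one, and their link is the integral homology sphere $\Sigma(2,3,7)$. Hence their rank one reflexive modules are the modules defined by $\exp(s\kappa)$ for $s\in\CC$, and only the free one has an integrable connection. For $a=0$ the singularity is quasi-homogeneous, so by Theorem \ref{thm:surface} no other rank one reflexive module has a connection at all. For $a\neq0$ it is not quasi-homogeneous, and the proof of Theorem \ref{thm:gor} shows that all of them have one.
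\end{example}

\begin{remark}
The implication $(3)\Rightarrow(1)$ needs a hypothesis on the link. Cusp singularities are Gorenstein and not quasi-homogeneous, but all of their rank one reflexive modules have integrable connections \cite{NR}.
\end{remark}

\end{document}
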